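\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}[section]
\newcommand{\D}{\Delta}
\newcommand{\pbar}{\overline{\varphi}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Overfullness of dense edge-critical graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $\D$-critical graph of order $n$, and let $k$ be the minimum degree of its core, the subgraph induced by the vertices of degree $\D$. Cao, Chen, Jing and Shan proved that $G$ is overfull if $\D\ge\frac23n+\frac32k$. We show that $\D\ge\frac23(n+k+1)$ suffices, and that no condition on the core is needed when $\D\ge\frac67n$. Thus the Overfull Conjecture holds for every graph with $\D\ge\frac67n$, whatever its order. The conjecture was recently proved for sufficiently large $n$, but the best condition on $\D$ alone that covered all orders was $\D\ge n-3$. The same method shows that every regular graph of even order $n$ and degree at least $\frac34n$ has a $1$-factorization.
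\end{abstract}

\section{Introduction}

Our terminology is that of~\cite{SSTF}. Graphs are finite and simple, while multigraphs may have parallel edges but no loops. Let $G$ be a graph with order $n$, maximum degree $\D$, minimum degree $\delta(G)$ and chromatic index $\chi'(G)$. By Vizing's theorem~\cite{Vizing}, $\chi'(G)$ is $\D$ or $\D+1$, and $G$ is accordingly of \emph{class 1} or \emph{class 2}. A class 2 graph is \emph{$\D$-critical} if all its proper subgraphs are $\D$-edge-colorable. We call $G$ \emph{overfull} if $|E(G)|>\D\lfloor n/2\rfloor$, which forces $G$ to be of class 2. The Overfull Conjecture of Chetwynd and Hilton~\cite{CH86} asserts that every $\D$-critical graph with $\D>n/3$ is overfull.

For large graphs the conjecture is now settled. Shan~\cite{Shan} proved it for $\D\ge13n/14$, Chen, McDonald and Shan~\cite{CMS} for $\D\ge(1+\varepsilon)n/2$, and Chen, Folz and Shan~\cite{CFS} for $\D\ge2\lfloor(n-1)/8\rfloor$. Each of these theorems assumes that $n$ is sufficiently large. Far less is known for arbitrary $n$. To our knowledge, the best result that restricts only the maximum degree is still that of Chetwynd and Hilton~\cite{CH89a}, for $\D\ge n-3$. Other results need a second hypothesis, such as even order with $\delta(G)\ge\sqrt7n/3$~\cite{Plantholt}, or a vertex of small degree~\cite{CCJSmin,ChenCao,QGF}.

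Another such hypothesis concerns the \emph{core} $G_\D$, which is induced by the vertices of degree $\D$. Cao, Chen and Shan~\cite{CCS} showed that a $\D$-critical graph is overfull if $\delta(G_\D)\le2$ and $\D>n/2+1$. Cao, Chen, Jing and Shan~\cite{CCJS} reached the same conclusion when $\delta(G_\D)\le k$ and $\D\ge\frac23n+\frac32k$. They proposed lowering the coefficient of $k$ as a way towards a theorem with no hypothesis on the core. We lower that coefficient and prove such a theorem, in both cases for every order.

\begin{THM}\label{core}
Let $k\ge2$ be an integer, and let $G$ be a $\D$-critical graph of order $n$ with $\delta(G_\D)\le k$. If $\D\ge\frac23(n+k+1)$, then $G$ is overfull.
\end{THM}

\begin{THM}\label{main}
Every $\D$-critical graph of order $n$ with $\D\ge\frac67n$ is overfull.
\end{THM}

Every class 2 graph has a $\D$-critical subgraph. So a graph with $\D\ge\frac67n$ is of class 2 exactly when it has an overfull subgraph of maximum degree $\D$. For regular graphs we obtain a better constant.

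\begin{THM}\label{regular}
Every $\D$-regular graph of even order $n$ with $\D\ge\frac34n$ is of class 1.
\end{THM}

For large $n$, Theorem~\ref{regular} follows from~\cite{CKLOT}. For all $n$ it was known with $(\sqrt7-1)/2\approx0.823$ in place of $3/4$~\cite{CH89b,NV}, and Cariolaro and Hilton~\cite{CaHi} lowered that constant apart from some exceptional cases. Our results do not settle the Overfull Conjecture for every order, and we reach the bound $3n/4$ mentioned in~\cite{CCJS} only for regular graphs.

The main tool is Lemma~\ref{key}. Its proof builds on the maximum multi-fans, stopping colors and extended multi-fans of~\cite{CCJS}, and grows a structure through missing colors in the manner of Tashkinov trees (see~\cite{SSTF}). The new points are that the structure uses edges at both ends of the uncolored edge, and that the colors of the edges at a third vertex are treated as additional missing colors. The resulting inequality holds in multigraphs, so it can be combined with the device of deleting one vertex from a regular graph, used by Chetwynd and Hilton~\cite{CH85}.

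\section{Preliminaries}

We first fix notation, and then state the lemmas from which the theorems are derived.

\subsection{Notation and terminology}

All multigraphs below have maximum degree at most $\D$. A \emph{coloring} is a proper edge coloring with colors from $\{1,\dots,\D\}$, and a multigraph is \emph{colorable} if it has one. The \emph{deficiency} of a vertex $v$ of a multigraph $J$ is $\df_J(v)=\D-d_J(v)$, and $\df_J(X)=\sum_{v\in X}\df_J(v)$. A \emph{$\D$-vertex} of a graph $G$ is a vertex of degree $\D$ in $G$. We write $N(v)$ and $d(v)$ for the neighborhood and degree in $G$, and $N[v]=N(v)\cup\{v\}$.

For a coloring $\varphi$, let $\pbar(v)$ be the set of colors missing at $v$, and let $\pbar(X)=\bigcup_{v\in X}\pbar(v)$. The set $X$ is \emph{elementary} if no color is missing at two of its vertices. An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. Two vertices are \emph{$(\alpha,\beta)$-linked} if they lie on the same chain. If $v$ misses $\alpha$ or $\beta$, its chain is a possibly trivial path starting at $v$, and the \emph{$(\alpha,\beta)$-swap at $v$} interchanges the two colors on this path. The swap \emph{avoids} the vertices not on the path.

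\subsection{Multi-fans, rigid sets, and regular completions}

Let $J$ be a multigraph that is not colorable, and let $H$ be a simple spanning subgraph of $J$. In this setting $uv$ always denotes an edge of $H$. Suppose that $\varphi$ is a coloring of $J-rs$. A \emph{multi-fan} at $r$ is a sequence of distinct vertices of $N_H(r)$, starting with $s$, such that for each later term $v$ the color $\varphi(rv)$ is missing at an earlier term.

\begin{LEM}[{\cite[Theorem 2.1]{SSTF}}]\label{fan}
If $F$ is the vertex set of a multi-fan at $r$, then the following hold.
\begin{enumerate}[(a)]
\item $F\cup\{r\}$ is elementary.
\item If $v\in F$, $\gamma\in\pbar(v)$ and $\beta\in\pbar(r)$, then $r$ and $v$ are $(\beta,\gamma)$-linked.
\end{enumerate}
\end{LEM}

\begin{LEM}\label{val}
If $J-rs$ is colorable, then at least $\df_J(s)+1$ edges of $J-rs$ at $r$ either lie outside $H$ or lead to a vertex $v$ with $\df_J(v)=0$.
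\end{LEM}

\begin{proof}
Take a multi-fan $F$ that is maximal subject to $\df_J(v)\ge1$ for all $v\in F\setminus\{s\}$. At least $\df_J(s)+|F|$ colors are missing in $F$, and all are present at $r$. Only $|F|-1$ of them are on edges $rv$ with $v\in F$. By maximality, the others are on edges of the stated kinds.
\end{proof}

For a $\D$-critical graph $G=H=J$ this is Vizing's Adjacency Lemma (VAL): if $uv\in E(G)$, then $u$ is adjacent to at least $\df_G(v)+1$ $\D$-vertices other than $v$. In particular $d(u)+d(v)\ge\D+2$, and $u$ has fewer than $d(v)$ neighbors of degree less than $\D$.

\begin{LEM}\label{key}
Let $J$ and $H$ be as above, and let $r\in V(J)$. Let $U\subseteq V(J)\setminus\{r\}$ consist of vertices of positive deficiency, and let $s_0\in R\subseteq U\cap N_H(r)$. Suppose that $J-rs_0$ has a coloring under which $U\cup\{r\}$ is not elementary. Then there is a nonempty set $Y\subseteq U\setminus\{s_0\}$ with the following property. For each $x\in Y$ there are a vertex $s\in R\setminus Y$ and a set $T$ with $U\setminus Y\subseteq T\subseteq U\setminus\{x\}$ such that
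\begin{equation}\label{eq:key}
\D\ge1+\df_J(r)+\df_J(T)+|N_H(x)\cap(T\setminus\{s\})|+|N_H(s)\cap(U\setminus T)|+|R\setminus T|.
\end{equation}
\end{LEM}

A set of vertices of positive deficiency in a colorable multigraph is \emph{rigid} if it is elementary under every coloring. Given a coloring $\varphi$, an edge is \emph{$X$-colored} if its color lies in $\pbar(X)$. The next lemma is in the spirit of the results on short Kierstead paths and brooms~\cite{SSTF,ChenCao}.

\begin{LEM}\label{rigid}
Let $X$ be a nonempty rigid set in a colorable multigraph, and let $y\notin X$ be a vertex of positive deficiency such that $X\cup\{y\}$ is not rigid. Then some coloring has the following properties.
\begin{enumerate}[(a)]
\item No $X$-colored edge joins $y$ to $X$.
\item If an $X$-colored edge joins $y$ to $u$, then $X$-colored edges join $u$ to at most one vertex of $X$.
\end{enumerate}
\end{LEM}

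\begin{LEM}\label{complete}
Let $G$ be a $\D$-critical graph that is not overfull. There is a colorable multigraph $\Phi$, on $V(G)$ and at most one new vertex, such that the edge-disjoint union $G+\Phi$ is $\D$-regular and has even order.
\end{LEM}

Lemmas~\ref{rigid} and~\ref{complete} are proved in Section~\ref{sec:rigid}, and Lemma~\ref{key} in Section~\ref{sec:key}.

\section{Proof of Theorem~\ref{core}}

\begin{proof}
We may assume that $k=\delta(G_\D)$. Put $t=n-\D$, so that $\D\ge2t+2k+2$. Each vertex $v$ is nonadjacent to exactly $t-1+\df_G(v)$ other vertices. Let $r$ be a $\D$-vertex adjacent to exactly $k$ $\D$-vertices, and let $R$ be the set of its other $\D-k$ neighbors. Let $D_1=\{v\in R:\df_G(v)=1\}$ and $D_2=R\setminus D_1$. Choose $s_0\in D_2$ with the fewest neighbors in $D_1$. If $D_2=\emptyset$, let $s_0\in R$ be arbitrary.

\begin{CLA}
The set $R\cup\{r\}$ is rigid in $G-rs_0$.
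\end{CLA}

Suppose not, and apply Lemma~\ref{key} with $J=H=G$ and $U=R$. For $x\in Y$, inequality~\eqref{eq:key} reads
\begin{equation}\label{eq:core}
k-1\ge\sum_{v\in T}(\df_G(v)-1)+|N(x)\cap(T\setminus\{s\})|+|N(s)\cap(R\setminus T)|.
\end{equation}
The sum is at least $\df_G(s)-1$, and the last two terms count every vertex of $N(s)\cap N[x]\cap R$. If $x\in D_1$, this set has at least $|R|-2t-\df_G(s)$ elements. Then $\D\le2t+2k$, a contradiction. Hence $Y\subseteq D_2$, and so $s_0\in D_2$.

Take $x\in Y$. Then $D_1\subseteq T$ and $|N(x)\cap D_1|\ge|N(s_0)\cap D_1|$. Each neighbor of $s$ in $D_2$ contributes at least $1$ to the first or the third term of~\eqref{eq:core}. If $s=s_0$, we obtain
\[
k-1\ge\df_G(s)-1+|N(s)\cap R|\ge|R|-t-1.
\]
If $s\ne s_0$, then $s_0\in T$ contributes at least a further $\df_G(s_0)-2$, and so
\begin{align*}
k-1&\ge\bigl(\df_G(s)-1+|N(s)\cap D_2|-|\{s\}\cap D_1|\bigr)+\bigl(\df_G(s_0)-2+|N(s_0)\cap D_1|\bigr)\\
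&\ge(|D_2|-t-1)+(|D_1|-t-1).
\end{align*}
Either way $\D\le2t+2k+1$. This contradiction proves the claim.

\medskip
Let $X\supseteq R\cup\{r\}$ be a maximal rigid set in $G-rs_0$. Suppose that some $y\notin X$ has degree less than $\D$, and take the coloring given by Lemma~\ref{rigid}. Since $|\pbar(X)|\ge|R|+2$, at most $k-2$ edges at any vertex are not $X$-colored. Each $\D$-vertex has at least $|R|-t+1>k$ neighbors in $R$. By Lemma~\ref{rigid}, no $X$-colored edge joins $y$ to $X$ or to a $\D$-vertex. Thus $y$ has at most $k-2$ neighbors in $N[r]$. As $y\notin N[r]$, we get $d(y)\le k+t-4$. By VAL, $y$ is adjacent to a $\D$-vertex, and that vertex has fewer than $d(y)$ neighbors in $R$. Hence $\D-k-t+1<k+t-4$, a contradiction.

So in a coloring of $G-rs_0$ each color is missing at no more than one vertex. Some color is missing at $r$, so $n$ is odd and every color is missing exactly once. Therefore $|E(G)|=\D(n-1)/2+1$, and $G$ is overfull.
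\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{regular}}

Let $G$ be a counterexample to either theorem, and put $t=n-\D$. For Theorem~\ref{main} take $\Phi$ from Lemma~\ref{complete}, and for Theorem~\ref{regular} let $\Phi$ have no edges. Throughout this section, $\D$-vertices are those of $G$. Let $w$ be a $\D$-vertex and $A=N(w)$. Then $|V(G)\setminus A|=t$, and
\begin{equation}\label{eq:dense}
|N[v]\cap Z|\ge|Z|-t+1\quad\text{for every $\D$-vertex $v$ and every $Z\subseteq V(G)$.}
\end{equation}

The multigraph $J_0=(G+\Phi)-w$ is not colorable. Indeed, it has odd order and total deficiency $\D$. In a coloring, each color would therefore be missing at exactly one vertex, and the coloring would extend to $G+\Phi$.

We consider non-colorable multigraphs $J$ obtained from $J_0$ by deleting edges of $G$, and we let $H$ consist of the edges of $G$ that remain. For $v\in V(G)\setminus\{w\}$, the number of edges of $G$ at $v$ that are absent from $J$ is $\df_J(v)$.

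Suppose that Lemma~\ref{key} is applied with $U\subseteq A\setminus\{r\}$ and $R=R_0\cap N_H(r)$, where $R_0\subseteq U\cap N(r)$. Put $\rho=|A\cap\{r\}|$. Each vertex of $A$ has lost its edge to $w$. Moreover, an absent edge $rv$, $sv$ or $xv$ that would have been counted in~\eqref{eq:key} is counted instead in $\df_J(r)$, $\df_J(s)$ or $\df_J(v)$, respectively. Hence
\begin{equation}\label{eq:G}
\D\ge1+\rho+|T\cup(N(s)\cap U)|+|N(x)\cap(T\setminus\{s\})|+|R_0\setminus T|,
\end{equation}
where all neighborhoods are taken in $G$. Since $s\in T$ and $x\notin T$, it follows that
\begin{equation}\label{eq:short}
\D\ge\rho+|N[s]\cap U|+|N[x]\cap R_0|.
\end{equation}
Note also that if $s_0\in A$, then $A\cup\{r\}$ has deficiency at least $\D+2$ in $J-rs_0$, so it is never elementary.

\begin{proof}[Proof of Theorem~\ref{regular}]
Here $\D\ge3t$. Choose $J$ minimal. Suppose that it has an edge $rs_0$ with $s_0\in A$. Then $J-rs_0$ is colorable, and we apply Lemma~\ref{key} with $U=A\setminus\{r\}$ and $R_0=A\cap N(r)$. By~\eqref{eq:dense} and~\eqref{eq:short}, $\D\ge(\D-t+1)+(\D-2t+1)$, which is false. So all edges of $J$ lie within a set of $t-1$ vertices. Then $J$ is colorable by Vizing's theorem, a contradiction.
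\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\D\ge6t$. Since $G$ is not overfull, Theorem~\ref{core} gives
\begin{equation}\label{eq:2t}
\delta(G_\D)\ge2t.
\end{equation}
Let $B=\{v:d(v)\le2t\}$, which is an independent set by VAL. Choose $w$ to be a $\D$-vertex with the fewest neighbors in $B$. Let $A_\D$ be the set of $\D$-vertices in $A$, and let $m=|A\setminus A_\D|$. Then $|A_\D|\ge2t$, and by VAL every vertex of $A$ has degree at least $m+1$. We will delete all edges of $G$ from $J_0$ without making it colorable.

\begin{CLA}\label{fullfull}
Deleting all edges between $\D$-vertices from $J_0$ leaves a non-colorable multigraph.
\end{CLA}

Delete as many such edges as possible while keeping the resulting multigraph $J$ non-colorable. Suppose that an edge $rs_0$ between $\D$-vertices remains, so that $J-rs_0$ is colorable. We may choose it with $s_0\in A$. For otherwise $s_0$ has lost all its edges to $A_\D$, and $\df_J(s_0)>t$ by~\eqref{eq:dense}. This contradicts Lemma~\ref{val}, because all edges at $r$ lie in $H$ and fewer than $t$ of them lead outside $A$.

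\medskip\noindent\textbf{Case 1.} $m\le t$.

Let $U=A_\D\setminus\{r\}$ and $R_0=U\cap N(r)$. The set $U\cup\{r\}$ is rigid in $J-rs_0$. Otherwise Lemma~\ref{key} applies, and~\eqref{eq:dense} and~\eqref{eq:short} give $\D\ge\rho+2|U|-3t+3\ge2\D-5t+2$, which is false.

Let $X$ be maximal among the rigid sets with $U\cup\{r\}\subseteq X\subseteq A\cup\{r\}$, and put $z=|A\setminus X|$. Then $1\le z\le m$. Take $y\in A\setminus X$ and the coloring given by Lemma~\ref{rigid}. If $v\notin X\cup\{w\}$ and $p$ edges between $v$ and $X$ have been deleted, then $|\pbar(X)|\ge\D-z+2+p$. So at most $z-2$ colors lie outside $\pbar(X)$, and at most $z-2$ edges of $G$ between $v$ and $X$ are deleted or not $X$-colored.

Since $y$ is not a $\D$-vertex, $d_H(y)=d(y)-1\ge m\ge z$. Hence some edge $yu$ is $X$-colored. By Lemma~\ref{rigid}, $u\notin X$ and each of $y,u$ has at most $z-1$ neighbors in $X$ in the graph $G$. As $|V(G)\setminus X|\le t+z$, both have degree less than $t+2z\le3t$. Thus $d(y)+d(u)<\D$, contrary to VAL.

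\medskip\noindent\textbf{Case 2.} $m>t$.

Apply Lemma~\ref{key} with $U=A\setminus\{r\}$, taking $R_0=A_\D\cap N(r)$ if $|A_\D|\ge3t$ and $R_0=A\cap N(r)$ otherwise. We first show that every $x\in Y$ satisfies
\begin{equation}\label{eq:Y}
d(x)<\D\quad\text{and}\quad|N(x)\cap(A\setminus Y)|\le\min\{t,|Y|+1\}.
\end{equation}

If $|A_\D|\ge3t$, then $s$ is a $\D$-vertex, so $\rho+|N[s]\cap U|\ge\D-t+1$. Also $|R_0|\ge2t$, so $d(x)=\D$ would give $|N[x]\cap R_0|>t$, contrary to~\eqref{eq:short}.

If $|A_\D|<3t$, then $d(s)>m>3t$, so $|N[s]\cap U|>2t$. Also $\rho+|R_0|\ge\D-t+1$, so $d(x)=\D$ would give $\rho+|N[x]\cap R_0|>\D-2t$, again contrary to~\eqref{eq:short}.

In both cases $\rho+|T\cup(N(s)\cap U)|+|R_0\setminus T|\ge\D-t+1$. Also $\rho+|T|\ge\D-|Y|$. So~\eqref{eq:G} gives $|N(x)\cap(T\setminus\{s\})|\le\min\{t-2,|Y|-1\}$. Since $A\setminus Y\subseteq T\cup\{r\}$, this proves~\eqref{eq:Y}.

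Counting the edges between $Y$ and $2t$ vertices of $A_\D$ gives $2t(|Y|-t+1)\le t|Y|$, so $|Y|<2t$. Suppose that $y,y'\in Y$ are adjacent. By~\eqref{eq:Y}, $y$ is adjacent to at most $2t$ $\D$-vertices, so $\df_G(y')<2t$ by VAL. But $d(y')\le2t+|Y|<4t$, which is impossible. Thus $Y$ is independent, and~\eqref{eq:Y} gives $Y\subseteq B$.

Let $q=|B\cap A|\ge|Y|$ and $y\in Y$. Then $y$ has at most $q+1$ neighbors in $A$, while $d(y)\ge m+1\ge t+2$. So at least $t+1-q$ of the $t$ vertices outside $A$ are adjacent to $y$, and none of these is in $B$. Hence $|B|<2q$, and fewer than $4tq$ edges meet $B$. On the other hand, VAL shows that $G$ has more than $\df_G(y)\ge4t$ $\D$-vertices. Each of them has at least $q$ neighbors in $B$ by the choice of $w$. This contradiction proves Claim~\ref{fullfull}.

\medskip
Now delete all edges between $\D$-vertices, and then as many further edges of $G$ as possible while keeping the resulting multigraph $J$ non-colorable. Let $Q=\{v\in V(G)\setminus\{w\}:\df_J(v)=0\}$. This set is disjoint from $A$, so $|Q|<t$. By~\eqref{eq:2t} it contains no $\D$-vertex.

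\begin{CLA}\label{Q}
Each vertex of $Q$ is adjacent in $G$ to fewer than $t$ $\D$-vertices.
\end{CLA}

Let $r\in Q$, let $R$ be the set of $\D$-vertices adjacent to $r$, and let $U=V(G)\setminus(Q\cup\{w\})$. For $s_0\in R$, the multigraph $J-rs_0$ is colorable, and $U\cup\{r\}$ has deficiency greater than $\D$ in it. So Lemma~\ref{key} applies. Since $N_H(s)\cap R=\emptyset$ and $\df_J(T)\ge\df_J(s)+|T|-1$, inequality~\eqref{eq:key} gives
\[
\D\ge\df_J(s)+|N_H(s)\cap U|+|R|\ge\D-|Q|+|R|.
\]
Thus $|R|\le|Q|<t$, as claimed.

\medskip
Suppose that an edge of $H$ meets a $\D$-vertex $u$. By Lemma~\ref{val} at $u$, there is an edge $uy\in E(H)$ with $y\in Q$. The same lemma at $y$ gives
\[
\df_J(u)+1\le\df_G(y)+|N_H(y)\cap Q|.
\]
The vertex $u$ has lost all its edges to $\D$-vertices, so $\df_J(u)\ge\max\{2t,\df_G(y)+1\}$ by~\eqref{eq:2t} and VAL. It follows that $\df_G(y)>t$ and that $y$ has a neighbor $y'\in Q$. By VAL, $y'$ is adjacent to more than $t$ $\D$-vertices, contrary to Claim~\ref{Q}.

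So no edge of $H$ meets a $\D$-vertex. Every vertex of $G$ is adjacent to a $\D$-vertex, so $Q=\emptyset$. If an edge $uv$ of $H$ remained, then VAL would give $\df_J(v)>\df_G(u)$, whereas Lemma~\ref{val} at $u$ would give $\df_J(v)<\df_G(u)$. Therefore $J\subseteq\Phi$. So $J$ is colorable, a contradiction.
\end{proof}

\section{Proof of Lemmas~\ref{rigid} and~\ref{complete}}\label{sec:rigid}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Choose a coloring $\varphi$ under which $y$ misses a color of $\pbar(X)$. For any two colors of $\pbar(X)$, the vertices of $X$ that miss them are equal or linked, since otherwise a swap would contradict rigidity. So a path swapped at $y$ in two such colors has no end in $X$. The swap changes neither the missing colors in $X$ nor the set of $X$-colored edges. In particular, we can make $y$ miss any prescribed color of $\pbar(X)$.

Suppose that an $X$-colored edge joins $y$ to $g\in X$. Make $y$ miss a color of $\pbar(g)$, and give that color to the edge. Its previous color is now missing at two vertices of $X$. This proves (a).

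Suppose that $X$-colored edges $e_0,e_1,e_2$ join $u$ to $y,g_1,g_2$, respectively, where $g_1,g_2\in X$ are distinct. By (a), $u\notin X$. Let $\alpha_i\in\pbar(g_i)$. Make $y$ miss $\alpha_1$, and then swap at $y$ so that $e_0$ receives $\alpha_1$. One more swap makes $y$ miss $\alpha_2$ without changing $e_0$.

While $e_0$ has color $\alpha_1$, the vertex $y$ cannot miss the color of $e_1$, since $g_1uy$ would then be a chain. So the color $\tau$ of $e_1$ is not $\alpha_2$, and the $(\alpha_2,\tau)$-path $P$ at $y$ contains $e_1$. Swap on $P$, so that $y$ misses $\tau$ and $e_1$ has color $\alpha_2$. Now uncolor $e_1$, and swap on the part of $P-e_1$ that contains $g_1$. Then $g_1$ misses $\alpha_1$ and $\tau$, the vertex $u$ misses $\alpha_2$, and $\tau$ is missing at two vertices of $X$.

If $y$ lies in the part just swapped, it misses $\alpha_2$. Giving $\alpha_2$ to $e_0$ and $\alpha_1$ to $e_1$ then contradicts rigidity. So $y$ still misses $\tau$. Let $\tau'$ be the color of $e_2$. We have $\tau'\ne\tau$, because $P$ did not end at $g_2$. Recolor $e_2$ with $\alpha_2$. Now $u$ misses $\tau'$, and the colors $\tau,\tau'$ are missing four times in total in $X$.

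One of $g_1,y$ is not $(\tau,\tau')$-linked with $u$, and we swap there to make it miss $\tau'$. If it is $g_1$, give $\tau'$ to $e_1$. If it is $y$, give $\tau'$ to $e_0$ and $\alpha_1$ to $e_1$. In the resulting coloring, $\tau$ and $\tau'$ are missing at least three times in total in $X$, contrary to rigidity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{complete}]
It suffices to find sets $S_1,\dots,S_\D\subseteq V(G)$ with $|S_i|\equiv n\pmod2$ such that each vertex $v$ lies in exactly $\df_G(v)$ of them. We then add a new vertex to all the sets if $n$ is odd, and pair up the vertices of $S_i$ to form the $i$th color class of $\Phi$.

Color $G-ab$ for some edge $ab$. Let $\alpha$ be missing at $a$ and $\beta$ at $b$, so $\alpha\ne\beta$. Let $S_i$ be the set of vertices missing $i$, but omit $a$ from $S_\alpha$ and $b$ from $S_\beta$. These sets are as required, except that $S_\alpha$ and $S_\beta$ have the wrong parity. If they differ, move a vertex of their symmetric difference from one to the other. So assume that $S_\alpha=S_\beta=S$. If some $S_i$ differs from $S$ in at least two vertices, move one of these between $S_i$ and $S_\alpha$, and another between $S_i$ and $S_\beta$.

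Otherwise each of the other $\D-2$ sets differs from $S$ in exactly one vertex. The graph $G-S$ has odd order, and its total deficiency is at most
\[
\df_G(V(G)\setminus S)+\sum_{v\in S}d(v)=\sum_i|S_i\setminus S|+\sum_i|S\setminus S_i|=\D-2.
\]
So $G-S$ has more than $\D(n-|S|-1)/2$ edges and is not colorable. Criticality gives $S=\emptyset$. Then $G$ is overfull, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:key}

\begin{proof}
We consider colorings of the multigraphs $J-rs$ with $s\in R$. The \emph{fan} of such a coloring is the vertex set of a maximal multi-fan at $r$ inside $R$. This set is unique. The coloring is \emph{non-elementary} if $U\cup\{r\}$ is not elementary. A vertex of $U$ outside the fan is \emph{free} if it shares a missing color with $r$ or with a vertex of the fan.

Among the non-elementary colorings whose fan contains $s_0$, choose one whose fan $F$ is largest. Let $Y$ be the set of vertices that are free under some coloring with fan $F$. Then $Y\cap F=\emptyset$. If the chosen coloring has no free vertex, then two vertices of $U\setminus F$ miss a common color $\gamma$. For $\beta\in\pbar(r)$, one of them is not $(\beta,\gamma)$-linked with $r$, and a swap there makes it free without changing the fan. So $Y\ne\emptyset$.

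Fix $x\in Y$ and a coloring with fan $F$ under which $x$ is free. Let $s$ be the last vertex of the multi-fan, and take $\alpha\in\pbar(s)$ and $\beta\in\pbar(r)$. By maximality of the multi-fan and Lemma~\ref{fan}(a), no edge $rv$ with $v\in R$ has color $\alpha$. There are $u_0,\dots,u_j=s$ in $F$ such that $ru_0$ is uncolored and $\varphi(ru_i)\in\pbar(u_{i-1})$ for $i\ge1$. Shift the color of each $ru_i$ to $ru_{i-1}$, leaving $rs$ uncolored. This changes neither the fan nor $\pbar(F\cup\{r\})$. By Lemma~\ref{fan}(b), at most one swap at $x$, which avoids $r$ and changes no missing color in $F$, makes $x$ miss $\alpha$ or $\beta$. Call the resulting coloring $\varphi_0$.

From now on all colorings are of $J-rs$. Since $r$ and $s$ are $(\alpha,\beta)$-linked, any other vertex that misses $\alpha$ or $\beta$ can be made to miss whichever of the two we choose, with no change at $r$ or $s$.

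A color is \emph{open} if it is on an edge $rv$ with $v\in R$, and \emph{stopping} if it is on any other edge at $r$. Let $C=\{\varphi_0(rv):v\in F\setminus\{s\}\}$. A coloring is \emph{standard} if each of these edges $rv$ has the same color as under $\varphi_0$, and that color is missing at the same vertex of $F$. The fan of a standard coloring contains $F$. So the choice of $F$ and Lemma~\ref{fan}(a) give the following facts.
\begin{enumerate}
\item[(S1)] A standard non-elementary coloring has fan $F$, and every color of $\pbar(s)\setminus C$ is stopping.
\item[(S2)] Suppose that two such colorings differ by an $(\alpha,\gamma)$-swap that avoids $s$, where $\alpha\in\pbar(s)\setminus C$. Then they have the same stopping colors and agree on all edges $rv$ with $v\in R\setminus\{s\}$.
\end{enumerate}
For (S2), note that $\alpha$ is stopping both before and after the swap. So the chain can contain $r$ only if $\gamma$ is stopping.

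Let $\varphi$ be a coloring with $\alpha\in\pbar(s)$ and $\beta\in\pbar(r)$. In the next definition and claim, $\alpha$ and $\beta$ may be any such colors. Suppose that $v_0,\dots,v_\ell$ are distinct vertices and $c_1,\dots,c_\ell\notin\{\alpha,\beta\}$ are distinct colors. Suppose that for each $i\ge1$ we have $v_i\in U\setminus\{s\}$ and $c_i\in\pbar(v_{i-1})$, and either $\varphi(sv_i)=c_i$, or $v_i\in R$ and $\varphi(rv_i)=c_i$. The sequence is a \emph{lead} if it is of one of the following kinds.
\begin{itemize}
\item \emph{Inner:} $v_0\in\{r,s\}$ and $\ell\ge1$.
\item \emph{Outer:} $\varphi$ is standard and non-elementary, $\alpha,c_1,\dots,c_\ell\notin C$, and $v_0\in U\setminus F$. If $v_0\in Y$, we also require an edge $sv_0$ whose color is not stopping, and we call it the \emph{base edge}.
\end{itemize}

\begin{CLA}\label{lead}
Let $v_0,\dots,v_\ell$ be a lead.
\begin{enumerate}[(a)]
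\item The vertex $v_\ell$ misses neither $\alpha$ nor $\beta$.
\item Let $\gamma\in\pbar(v_\ell)\setminus\{c_1,\dots,c_\ell\}$, with $\gamma\notin C$ if the lead is outer. Then $v_\ell$ is $(\alpha,\gamma)$-linked with $s$. It is also $(\beta,\gamma)$-linked with $r$, unless there is a base edge of color $\beta$.
\end{enumerate}
\end{CLA}

We prove (a) by induction on $\ell$. Suppose that $v_\ell$ misses $\alpha$ or $\beta$. If $\ell=0$, then $v_0$ is free, so $v_0\in Y$ by (S1). Let $\sigma$ be the color of the base edge. Make $v_0$ miss $\alpha$, and recolor $sv_0$ with $\alpha$. The new coloring is standard, and both $s$ and $v_0$ miss $\sigma$. Since $\sigma$ is not stopping, (S1) gives $\sigma\in C$. Then $\sigma$ is missing at two vertices of $F$, contrary to Lemma~\ref{fan}(a).

If $\ell\ge1$, take $p\in\{r,s\}$ with $\varphi(pv_\ell)=c_\ell$. Make $v_\ell$ miss the color of $\{\alpha,\beta\}$ that is missing at $p$, and give that color to $pv_\ell$. Now the distinct vertices $p$ and $v_{\ell-1}$ both miss $c_\ell$. If $v_{\ell-1}\in\{r,s\}$, we can color $rs$, which is impossible. Otherwise $v_0,\dots,v_{\ell-1}$ is a lead, with $c_\ell$ in the role of the color just used. This contradicts the induction hypothesis.

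If (b) fails, then a swap at $v_\ell$ contradicts (a), provided that the base edge, if any, still has a color that is not stopping. For an $(\alpha,\gamma)$-swap avoiding $s$, this follows from (S2). A $(\beta,\gamma)$-swap avoiding $r$ preserves the stopping colors, and it can change the base edge only from $\gamma$ to $\beta$. This proves Claim~\ref{lead}.

\medskip
We now construct $T$. The set $L(v)$ of \emph{labels} of a vertex $v$ is $\pbar(v)\cup\{\varphi(xv)\}$ if $v\in N_H(x)\setminus\{r,s\}$, and is $\pbar(v)$ otherwise. Under $\varphi_0$ we build a list of distinct vertices, starting with $r,s$. A new vertex $v\in U$ may be \emph{attached} to a listed vertex $u$, its \emph{parent}, by an edge whose color lies in $L(u)\setminus\{\alpha,\beta\}$. This edge must be either $rv$ with $v\in R$, or $sv$ with a color that is not open.

First attach the vertices of $F\setminus\{s\}$ in multi-fan order, and continue attaching vertices as long as possible. The vertices listed so far are \emph{inner}. Next append as \emph{roots} all unlisted $v\in U$ such that $v\notin Y$ or $sv$ is an edge with an open color. Then again attach vertices as long as possible. The vertices of this second stage are \emph{outer}, and they have no inner parents. Let $T$ be the set of listed vertices other than $r$. Then $U\setminus Y\subseteq T$.

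\begin{CLA}\label{disjoint}
Under $\varphi_0$, the label sets of the listed vertices are pairwise disjoint.
\end{CLA}

The lemma follows from this claim. Since $x$ misses $\alpha$ or $\beta$, we have $x\notin T$. The total number of labels of listed vertices is
\[
2+\df_J(r)+\df_J(T)+|N_H(x)\cap(T\setminus\{s\})|.
\]
For $v\in R\setminus T$, the color of $rv$ is open and is not one of these labels. For $v\in N_H(s)\cap(U\setminus T)$, the color of $sv$ is not open, and it is not one of these labels unless it is $\beta$. All these edge colors are distinct. As there are only $\D$ colors, \eqref{eq:key} follows.

\medskip
It remains to prove Claim~\ref{disjoint}. Suppose that $v^*$ is the first listed vertex that shares a label with an earlier one. Then $v^*\notin\{r,s\}$, and $x$ does not precede $v^*$. Let $v\notin\{r,s\}$ be $v^*$ or an earlier vertex. Call a coloring \emph{good for $v$} if the following hold.
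\begin{enumerate}[(i)]
\item The vertex $x$ misses $\alpha$ or $\beta$, and each vertex before $v$ has the same label set as under $\varphi_0$.
\item The edges $ru$ with $u\in R\setminus\{s\}$, and the attaching edges of $v$ and of all earlier vertices, are colored as under $\varphi_0$.
\item If $v$ is outer, the coloring is standard and agrees with $\varphi_0$ on the edges at $s$.
\end{enumerate}
Thus $\varphi_0$ is good for $v^*$.

Let $\varphi$ be good for $v$, and let $z\notin\{r,s\}$ be $v$ or an earlier vertex. Following parents gives a \emph{route} to $z$ from $r$, $s$ or a root. The route is \emph{direct} if each of its attaching colors is missing at the corresponding parent. The label sets before $v$ are disjoint, so a direct route is a lead. Its base edge, if any, has an open color. A color is \emph{forbidden for $z$} if it is missing at $r$ or $s$, is an attaching color on the route of $z$, or lies in $C$ when $z$ is outer. If $z$ precedes $v$, then none of its labels is forbidden for it.

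When working with $z$, put $\gamma^*=\beta$ if $z$ is inner and $\gamma$ is open, and $\gamma^*=\alpha$ otherwise. A $(\gamma,\gamma^*)$-swap is \emph{safe} if it avoids the vertex of $\{r,s\}$ that misses $\gamma^*$. For inner $z$, a safe swap preserves (ii), because attaching edges at $s$ have colors that are neither open nor $\beta$. For outer $z$, we use safe swaps only with $\gamma\notin C$ and between non-elementary colorings. They then preserve (ii) and (iii) by (S2). We use two operations.

\medskip\noindent\textbf{Exchange at $z$.}
Suppose that the route of $z$ is direct, that $xz$ is an edge of color $\tau$, and that $\eta\in\pbar(z)$ is not forbidden for $z$. In the first half of the exchange, make $x$ miss $\eta^*$, do the $(\eta,\eta^*)$-swap at $x$, and recolor $xz$ with $\eta$. By Claim~\ref{lead}(b), this swap is safe and avoids $z$. Now $z$ misses $\tau$, or one of $\alpha,\beta$ if $\tau\in\{\alpha,\beta\}$. If $\tau$ is not forbidden, the second half is the $(\tau,\tau^*)$-swap at $x$. It is safe and avoids $z$ for the same reason, and it makes $x$ miss $\alpha$ or $\beta$ again.

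Suppose that $z$ precedes $v$, and that both are inner or both are outer. No other vertex before $v$ has the label $\eta$ or $\tau$, so the exchange keeps the coloring good for $v$. The labels of $v$ can change only within $\{\alpha,\beta,\eta,\tau\}$. We can therefore \emph{make a route direct}: proceed along it, and do an exchange at each vertex $z$ whose successor is attached by the color of $xz$.

\medskip\noindent\textbf{Double swap.}
Suppose that the route of $v$ is direct, that $\gamma\in\pbar(v)$ is not forbidden for $v$, and that $\gamma=\varphi(xu)$ for an earlier vertex $u\notin\{r,s\}$. Make $x$ miss $\alpha$, do the $(\alpha,\gamma)$-swap at $x$, and then do the $(\beta,\gamma)$-swap at $x$. By Claim~\ref{lead}(b), the first of these two swaps avoids $s$ and $v$. The route of $v$ remains a lead, using (S2) if it is outer, and its base edge is unchanged. So the second swap avoids $r$ and $v$. At the end, $xu$ has color $\alpha$, the vertex $x$ misses $\beta$, and the route of $v$ is still a lead.

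\begin{CLA}\label{direct}
Let $\varphi$ be good for $v$, and let the route of $v$ be direct. Then no label of $v$ is forbidden for $v$. Moreover, no label of $v$ is the color of an edge $xu$, where $u\notin\{r,s\}$ is an earlier vertex of this route.
\end{CLA}

Suppose first that $v$ misses a forbidden color $\gamma$. By Claim~\ref{lead}(a), $\gamma\notin\{\alpha,\beta\}$. There are three possibilities.
\begin{itemize}
\item The color $\gamma$ is an attaching color on the route, missing at the parent $u$. By Claim~\ref{lead}(b), or by Lemma~\ref{fan}(b) if $u\in\{r,s\}$, the $(\gamma,\gamma^*)$-swap at $v$ is safe and avoids $u$. Its result contradicts Claim~\ref{lead}(a).
\item The vertex $v$ is outer and $\gamma\in C$. By Lemma~\ref{fan}(b), the $(\beta,\gamma)$-swap at $v$ avoids $r$ and the vertex of $F$ that misses $\gamma$. The route remains a lead, again contrary to Claim~\ref{lead}(a).
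\item Neither of these holds, and $\gamma$ is missing at $r$ or $s$. Then Claim~\ref{lead}(b) contradicts Lemma~\ref{fan}(b).
\end{itemize}
These arguments do not require $x$ to miss $\alpha$ or $\beta$. So they also apply after the first half of an exchange at $v$, and they show that the color of $xv$, if this edge exists, is not forbidden.

Finally, suppose that $\varphi(xu)$ is a label of $v$, with $u$ as in the statement. This color is then missing at $v$. Do a double swap and then the $(\alpha,\beta)$-swap at $x$, so that $x$ misses $\alpha$ and $xu$ has color $\beta$. The route of $u$ is a lead. For $\eta\in\pbar(u)$, Claim~\ref{lead}(b) shows that the $(\alpha,\eta)$-swap at $x$ avoids $s$ and $u$. Do this swap and recolor $xu$ with $\eta$. The route of $u$ is still a lead, and $u$ misses $\beta$. This contradicts Claim~\ref{lead}(a) and proves Claim~\ref{direct}.

\begin{CLA}\label{noab}
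Under a coloring that is good for $v$, neither $\alpha$ nor $\beta$ is a label of $v$.
\end{CLA}

Suppose otherwise, and make the route of $v$ direct. Then $v$ has a label that is $\alpha$, $\beta$, or one of the colors $\eta,\tau$ of an exchange at some vertex $z$ of the route. Here $\tau$ is an attaching color on the route, and $\eta$ is now the color of $xz$. Each possibility contradicts Claim~\ref{direct}.

\medskip
We can now finish the proof of Claim~\ref{disjoint}. Let $v=v^*$. Starting from $\varphi_0$, make the route of $v$ direct. The exchanges involve only labels of earlier vertices, so $v$ still shares a label $\gamma$ with an earlier vertex $u$. Choose $\gamma$ missing at $v$ if possible. By Claim~\ref{direct}, $\gamma$ is not forbidden for $v$, and so $u\notin\{r,s\}$.

\medskip\noindent\textbf{Case 1.} $\gamma\in\pbar(u)$, or $u$ and $v$ are both inner or both outer.

If $\gamma\in\pbar(u)$, put $(p,q)=(v,u)$. If also $\gamma\notin\pbar(v)$, do an exchange at $v$. By the choice of $\gamma$, the color $\eta$ used in this exchange is not a label of an earlier vertex.

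If $\gamma\notin\pbar(u)$, then $\gamma=\varphi(xu)$ and $\gamma\in\pbar(v)$. Put $(p,q)=(u,v)$, make the route of $u$ direct, and do an exchange at $u$.

In either event the coloring is now good for $q$, the route of $p$ is direct, and $p$ misses $\gamma$. With $\gamma^*$ defined for $p$, the vertex $q$ misses $\gamma$ or $\gamma^*$. By Claim~\ref{noab}, it misses $\gamma$. Make $x$ miss the color of $\{\alpha,\beta\}\setminus\{\gamma^*\}$, and do the $(\gamma,\gamma^*)$-swap at $q$. By Claim~\ref{lead}(b), this swap is safe and avoids $p$. The result is good for $q$, and $q$ misses $\gamma^*$, contrary to Claim~\ref{noab}.

\medskip\noindent\textbf{Case 2.} $\gamma=\varphi(xu)$, the vertex $u$ is inner, and $v$ is outer.

Do a double swap. By (S2), it changes no edge from $r$ to $R$ in $H$. The color $\gamma$ is neither a label of a vertex before $u$ nor an attaching color of a vertex up to $u$. So the result is good for $u$. But $xu$ now has color $\alpha$, contrary to Claim~\ref{noab}.

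This proves Claim~\ref{disjoint}, and with it the lemma.
\end{proof}

\end{document}
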